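# Locally constant functors with fixed coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisinski proved that a weak homotopy equivalence of small categories induces an equivalence on locally constant diagrams in every model category or derivator. He proved the converse when all coefficients are tested at once. We fix the coefficients and replace his hypothesis by a necessary and sufficient one. We then determine exactly which coefficients satisfy the converse, for all small categories and for finite posets. The two answers differ. Finally, we classify the sets of characteristics over which a map of finite posets can induce an equivalence. Every recursively enumerable set of primes occurs.

## 1. Introduction

### 1.1. Setting

A *left derivator* is a 2-functor $\mathbb D$ from small categories to categories, contravariant on functors, such that:

- **(D1)** $\mathbb D$ takes coproducts to products.
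- **(D2)** A morphism in $\mathbb D(A)$ is invertible if its value at every object of $A$ is invertible.
- **(D3)** For each $u:A\to B$, the restriction $u^*$ has a left adjoint $u_!$. When $B$ is the terminal category $e$, we write $\operatorname{hocolim}_A$ for $u_!$.
- **(D4)** The canonical maps $\operatorname{hocolim}_{A/b}F\to (u_!F)_b$ are invertible.

Examples are $A\mapsto\mathrm{Ho}([A,\mathcal V])$ for a cocomplete model category $\mathcal V$, and its analogue for a cocomplete ∞-category. Not every derivator arises in this way [LN]. **We exclude throughout the trivial case in which every object of $\mathbb D(e)$ is initial.**

Let $\mathrm{LC}(A,\mathbb D)\subset\mathbb D(A)$ be the full subcategory of those $F$ for which all transition maps $F_a\to F_{a'}$ are invertible. Call $u:A\to B$ an *LC-equivalence* for $\mathbb D$ if
$$u^*:\mathrm{LC}(B,\mathbb D)\longrightarrow \mathrm{LC}(A,\mathbb D)$$
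is an equivalence. Write $|A|$ for the nerve of $A$, and call $u$ a *weak equivalence* if $|u|$ is one.

For a space $U$ and $c\in\mathbb D(e)$, let $U\otimes c$ be the homotopy colimit of the constant diagram $c$ over the category of simplices of $U$. A map of spaces $g$ is a *$\mathbb D$-equivalence* if $g\otimes c$ is invertible for all $c$. A space $U$ is *acyclic* (always with respect to $\mathbb D$) if $U\to *$ is a $\mathbb D$-equivalence. For the category $\mathrm{Ch}(k)$ of chain complexes over a field, the $\mathbb D$-equivalences are the $H_*(-;k)$-isomorphisms.

### 1.2. Previous results

Cisinski proved that every weak equivalence is an LC-equivalence [C, Theorem 1.3]. He also proved that a functor which is an LC-equivalence for *all* model categories, or all derivators, is a weak equivalence [C, Corollaries 1.17 and 3.7]. His argument shows that it suffices to test simplicial sets. For ∞-categorical coefficients, the first statement now follows from the theory of localization [C2, Chapter 7]. Batanin and White [BW] treat other fundamental localizers by changing the class of diagrams.

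For fixed coefficients, two kinds of result are known.

- Restriction of local systems is fully faithful exactly when the homotopy fibres are acyclic. See Chuang and Lazarev [CL] for chain complexes, and Carmeli, Schlank and Yanovski [CSY, §2.4] for ∞-categories. The arXiv version of [CSY, §2.4] also states a fibrewise criterion for restriction to be an equivalence. That condition is sufficient but not necessary; see Example 3.1.
- Local systems on a connected space $X$ with presentable coefficients are modules over $\Omega X$. See [PPS] and its references for this monodromy equivalence.

### 1.3. Results

**Theorem A (exact criterion).** *Let $\mathbb D$ be a left derivator and $u:A\to B$ a functor between small categories.*

1. *The functor $u^*$ is fully faithful on locally constant diagrams if and only if all homotopy fibres of $|u|$ are acyclic.*
2. *The functor $u$ is an LC-equivalence if and only if $\pi_0|u|$ is bijective and $\Omega_a|A|\to\Omega_{u(a)}|B|$ is a $\mathbb D$-equivalence for every object $a$.*

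The next two theorems determine when Cisinski's hypothesis is necessary. Let $h(\mathbb D)$ be the least $n\ge0$ such that $K(\Lambda,n)$ is acyclic for some nonzero abelian group $\Lambda$. Put $h(\mathbb D)=\infty$ if there is no such $n$. A map is *$n$-connected* if its homotopy fibres are $(n-1)$-connected.

**Theorem B (converse for all small categories).** *The nerve of every LC-equivalence is $h(\mathbb D)$-connected. If $h(\mathbb D)$ is finite, some LC-equivalence has a nerve that is not $(h(\mathbb D)+1)$-connected.*

*Moreover, the LC-equivalences are exactly the weak equivalences if and only if none of the spaces $K(\mathbb Q,n)$ and $K(\mathbb F_p,n)$ is acyclic.*

**Theorem C (converse for finite posets).** *The following conditions on $\mathbb D$ are equivalent.*

- *(a) Every LC-equivalence between finite posets is a weak equivalence.*
- *(b) Every LC-equivalence between categories having the homotopy type of finite-dimensional CW complexes is a weak equivalence.*
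- *(c) No $K(\mathbb Q,n)$ with $n\geq1$ is acyclic, and no noncontractible simply connected finite complex is acyclic.*

The appearance of $K(\mathbb Q,n)$ in a statement about finite posets comes from the next theorem. Let $\chi(u)\subset\{0\}\cup\{\text{primes}\}$ be the set of characteristics of the fields $k$ such that $u$ is an LC-equivalence for $\mathrm{Ch}(k)$.

**Theorem D (sets of characteristics).** *The sets $\chi(u)$, for $u$ a map of finite posets, are exactly:*

- *the cofinite subsets of $\{0\}\cup\{\text{primes}\}$ that contain $0$;*
- *the recursively enumerable sets of primes.*

*In particular, some map of finite posets is an LC-equivalence over every field of positive characteristic and is not a weak equivalence.*

The algebraic input is the following.

**Theorem E.** *For every recursively enumerable set $\mathcal P$ of primes, there are a finitely generated, recursively presented group $G$ and a square matrix $\nu$ over $\mathbb ZG$ with this property: for every field $k$, the image of $\nu$ over $kG$ is nilpotent if and only if $\operatorname{char}k\in\mathcal P$.*

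Theorem A(1) extends the known criterion to left derivators. For presentable coefficients, A(2) can also be extracted from the monodromy equivalence. The new point in Theorem A is that it needs no model, no limits and no size condition. To my knowledge, Theorems B and C are new even for combinatorial model categories, and Theorems D and E are new. The main contributions are Theorems C, D and E.

## 2. Preliminaries

We use Cisinski's theorem in the following form.

> **[C, Theorem 1.3 and Proposition 1.10].** If $u:A\to B$ is a weak equivalence, then it is an LC-equivalence, and $\operatorname{hocolim}_A u^*F\to\operatorname{hocolim}_BF$ is invertible for every $F\in \mathrm{LC}(B,\mathbb D)$.

Section 1 of [C] is written for model categories. Its proofs use only 2-functoriality, (D3), and Propositions 1.8 and 1.9 there, which are (D4) and (D2). They therefore apply to any left derivator.

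For a simplicial set $X$, let $\operatorname{el}X$ be its category of simplices, and put $\mathrm{LC}(X)=\mathrm{LC}(\operatorname{el}X,\mathbb D)$. The last-vertex maps $\operatorname{el}|A|\to A$ and $|\operatorname{el}X|\to X$ are natural weak equivalences. We may therefore pass freely between functors and maps of spaces, and replace a map by a weakly equivalent one. By simplicial approximation and passage to face posets, every map of finite CW complexes is represented by a map of finite posets.

For $E\to X$ and $F\in\mathrm{LC}(X)$, put
$$\langle E,F\rangle=\operatorname{hocolim}_{\operatorname{el}E}F|_E .$$
This is functorial in $E$ over $X$, and it inverts weak equivalences by Cisinski's theorem. If $E\to X$ factors through a vertex $x$, then $\langle E,F\rangle\cong E\otimes F_x$ naturally. By (D2), a morphism in $\mathrm{LC}(X)$ is invertible as soon as it is invertible at all vertices.

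**Lemma 2.1.** *Let $p:P\to X$ be a Kan fibration and $F\in\mathrm{LC}(P)$. Then $p_!F\in \mathrm{LC}(X)$. For every $E\to X$, the natural composite*
$$\langle E\times_XP,F\rangle\to\langle E\times_XP,p^*p_!F\rangle\to\langle E,p_!F\rangle$$
*is invertible.*

*Proof.* For a simplex $x:\Delta^n\to X$, the comma category $(\operatorname{el}P)/x$ is $\operatorname{el}(\Delta^n\times_XP)$. So (D4) gives
$$(p_!F)_x\cong\langle\Delta^n\times_XP,F\rangle.$$
Since $p$ is a Kan fibration, maps between simplices induce weak equivalences between these pullbacks. Hence $p_!F$ is locally constant.

Let $p':E\times_XP\to E$ be the projection. The same formula shows that the base change map $p'_!(F|_{E\times_XP})\to(p_!F)|_E$ is invertible at each simplex. Apply (D2) and take the homotopy colimit over $\operatorname{el}E$. ∎

**Lemma 2.2.** *Let $p:P\to X$ and $q:Q\to X$ be Kan fibrations. Let $g:P\to Q$ be a map over $X$ that is a $\mathbb D$-equivalence on the fibre over each vertex. Then $\langle P,F\rangle\to\langle Q,F\rangle$ is invertible for all $F\in\mathrm{LC}(X)$.*

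*Proof.* This map is the homotopy colimit over $\operatorname{el}X$ of the map $p_!p^*F\to q_!q^*F$ induced by $g$. By Lemma 2.1, the latter is a morphism of $\mathrm{LC}(X)$ whose value at a vertex $x$ is $P_x\otimes F_x\to Q_x\otimes F_x$. ∎

**Lemma 2.3.**

1. *$\mathbb D$-equivalences satisfy two-out-of-three and are closed under retracts in the homotopy category. If $U$ is nonempty, then $\emptyset\to U$ is not a $\mathbb D$-equivalence.*
2. *A map with acyclic homotopy fibres is a $\mathbb D$-equivalence.*
3. *An objectwise $\mathbb D$-equivalence of diagrams of spaces induces a $\mathbb D$-equivalence of homotopy colimits.*
4. *The mapping cone of a $\mathbb D$-equivalence is acyclic. Finite products of acyclic spaces are acyclic. If $U,U'$ are pointed and $U$ is acyclic, then $U\wedge U'$ is acyclic.*

*Proof.* (1) Each functor $-\otimes c$ factors through the homotopy category. If $U$ is nonempty, $c$ is a retract of $U\otimes c$. The object $\emptyset\otimes c$ is initial by (D1), and a retract of an initial object is initial. Take $c$ not initial.

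(2) Apply Lemma 2.2 with $Q=X$ and $F$ constant.

(3) Given a diagram $(U_i)_{i\in I}$, let $r:J\to I$ be the Grothendieck construction of $i\mapsto\operatorname{el}U_i$. By Thomason's theorem [T], $|J|$ is naturally weakly equivalent to $\operatorname{hocolim}U_i$. The inclusion $\operatorname{el}U_i\to J/i$ has a left adjoint, so it is a weak equivalence. Hence $(r_!c)_i\cong U_i\otimes c$ for a constant diagram $c$, naturally in $(U_i)$. Apply (D2), then $\operatorname{hocolim}_I$.

(4) For a $\mathbb D$-equivalence $U\to U'$, apply (3) to the map of diagrams $(*\leftarrow U\to U)\to(*\leftarrow U\to U')$.

If $U$ is acyclic, then $U\times U'\to U'$ and $U\vee U'\to U'$ are $\mathbb D$-equivalences, by (2) and (3) respectively. The first gives the claim about products. Together they show that $U\vee U'\to U\times U'$ is a $\mathbb D$-equivalence, and its cone is $U\wedge U'$. ∎

The next lemma is a form of a principle of Bousfield and Dror Farjoun (see [DF, Chapters 3 and 4]). We include a proof in our setting.

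**Lemma 2.4.** *Let $U$ be pointed and acyclic. Then $\Omega\Sigma U$ is acyclic, and so is $K(\widetilde H_i(U;\Lambda),i)$ for every abelian group $\Lambda$ and every $i\ge0$.*

*Proof.* Let $T$ be a functor from pointed sets to sets that preserves filtered colimits and satisfies $T(*)=*$. Apply it degreewise to pointed simplicial sets. We show that $T(U)$ is acyclic.

Let $I$ be the category of elements $(n,t)$, with $t\in T(n_+)$, of the restriction of $T$ to the pointed sets $n_+=\{*,1,\dots,n\}$. For any pointed simplicial set $V$, the maps $V^n=\mathrm{Map}_*(n_+,V)\to T(V)$, $\xi\mapsto T(\xi)t$, give a natural map
$$\operatorname{hocolim}_{(n,t)\in I^{op}}V^n\longrightarrow T(V).$$

Suppose first that $V$ is discrete. The source is then, up to passing to the opposite category, the nerve of the category of triples $(n,t,\xi)$. This is also the homotopy colimit of the sets $T(n_+)$ over the filtered category of maps $\xi:n_+\to V$. So the map is a weak equivalence. Taking diagonals of bisimplicial sets gives the same conclusion for all $V$.

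By Lemma 2.3(3) and (4), $T(U)\to T(*)=*$ is now a $\mathbb D$-equivalence.

If $T$ is the reduced free group functor, then $T(U)\simeq\Omega\Sigma U$ by Milnor's theorem. If $T=\Lambda\otimes\widetilde{\mathbb Z}[-]$, then $T(U)\simeq\prod_iK(\widetilde H_i(U;\Lambda),i)$, and each factor is a retract of the product. ∎

## 3. Proof of Theorem A

Replace $u$ by a Kan fibration $f:X\to Y$ between Kan complexes. By Lemma 2.1, the adjunction $f_!\dashv f^*$ restricts to locally constant diagrams. That lemma also identifies the counit at a vertex $y$, for $F'\in\mathrm{LC}(Y)$, with
$$X_y\otimes F'_y\longrightarrow F'_y .$$
Every object of $\mathbb D(e)$ is the value of a constant diagram. This proves (1).

Likewise, for $F\in \mathrm{LC}(X)$, the unit at a vertex $x$ with $y=f(x)$ is the map
$$\langle\{x\},F\rangle\longrightarrow\langle X_y,F\rangle. \tag{3.1}$$

Let $P_xX\to X$ be the endpoint fibration on the space of paths starting at $x$. Write $X(x,x')$ for its fibre over $x'$.

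*Sufficiency in (2).* Consider the following commutative square over $X$, whose vertical maps insert constant paths:
$$\begin{array}{ccc}\{x\}&\longrightarrow&X_y\\ \downarrow&&\downarrow\\ P_xX&\longrightarrow&P_yY\times_YX .\end{array}$$
The left map is a weak equivalence. So is the right one, being the pullback of $\{y\}\to P_yY$ along a Kan fibration.

The bottom map is a map of Kan fibrations over $X$. On fibres it is $X(x,x')\to Y(fx,fx')$. Since $\pi_0f$ is injective, this is either $\emptyset\to\emptyset$ or a map homotopy equivalent to $\Omega_xf$. It is therefore a $\mathbb D$-equivalence.

By Lemma 2.2, the map (3.1) is invertible. Since $\pi_0f$ is surjective, $f^*$ is conservative on $\mathrm{LC}(Y)$. The triangle identity then shows that the counit is invertible too.

*Necessity in (2).* Suppose $f^*$ is an equivalence. By (1) and Lemma 2.3(1), the fibres of $f$ are nonempty, so $\pi_0f$ is surjective.

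Fix a vertex $x'$ and an object $c\in\mathbb D(e)$. Let $F$ be the left Kan extension of the constant diagram $c$ along $P_{x'}X\to X$. By Lemma 2.1, the isomorphism (3.1) becomes
$$X(x',x)\otimes c\longrightarrow (X_y\times_XP_{x'}X)\otimes c .$$
The map $X_y\times_XP_{x'}X\to Y(fx',y)$ induced by $f$ is a pullback of the trivial fibration $P_{x'}X\to P_{fx'}Y$. Hence $X(x',x)\to Y(fx',fx)$ is a $\mathbb D$-equivalence for all $x,x'$.

Taking $x'=x$ gives the condition on loop spaces. Lemma 2.3(1) gives the injectivity of $\pi_0f$. ∎

**Example 3.1.** The maps $*\to K(\mathbb Z/2,2)$ and $K(\mathbb Z/2,1)\to *$ have the same homotopy fibre. For $\mathrm{Ch}(\mathbb Q)$, Theorem A shows that the first is an LC-equivalence and the second is not. So no condition on the homotopy types of the fibres characterizes LC-equivalences.

**Corollary 3.2.** *Let $k$ be a field. A map $f:X\to Y$ of connected spaces is an LC-equivalence for $\mathrm{Ch}(k)$ if and only if $\pi_1f$ is bijective and the map of universal covers $\tilde f$ is an $H_*(-;k)$-isomorphism.*

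*Proof.* We have $H_0(\Omega X;k)=k[\pi_1X]$, and each component of $\Omega X$ is a translate of $\Omega\tilde X$. So the condition of Theorem A says that $\pi_1f$ is bijective and $\Omega\tilde f$ is an $H_*(-;k)$-isomorphism. Apply Zeeman's comparison theorem to the path fibrations over $\tilde X$ and $\tilde Y$. ∎

## 4. Proof of Theorem B

Write $h=h(\mathbb D)$. By Lemma 2.4, every acyclic space $U$ satisfies
$$\widetilde H_i(U;\mathbb Z)=0\qquad\text{for } i<h. \tag{4.1}$$

**Lemma 4.1.** *If $h\geq1$, every LC-equivalence is bijective on $\pi_0$ and on all fundamental groups.*

*Proof.* By Theorem A, it suffices to show that a $\mathbb D$-equivalence $g$ of nonempty spaces is bijective on $\pi_0$. Its cone is acyclic, hence connected by (4.1). So $\pi_0g$ is surjective. If $\pi_0g$ were not injective, $S^0\to *$ would be a retract of $g$ in the homotopy category. Then $S^0=K(\mathbb Z/2,0)$ would be acyclic, contrary to $h\ge1$. ∎

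Let $f:X\to Y$ be an LC-equivalence and $\Phi$ one of its homotopy fibres. By Theorem A, $\Phi$ is acyclic and nonempty, which settles the case $h=0$.

Suppose $h\ge1$. By Lemma 4.1, $\Phi$ is connected and $\pi_1\Phi$ is a quotient of $\pi_2Y$, hence abelian. By (4.1) and the Hurewicz theorem, $\Phi$ is $(h-1)$-connected. In particular, $f$ is a weak equivalence when $h=\infty$.

Now let $h<\infty$, and let $K(\Lambda,h)$ be acyclic with $\Lambda\neq0$. By Theorem A, the map $*\to K(\Lambda,h+1)$ is an LC-equivalence. It is not $(h+1)$-connected.

Finally, $K(\Lambda,h)$ has nonzero reduced integral homology. So $\widetilde H_n(K(\Lambda,h);k)\neq0$ for some $n$ and some prime field $k$. By Lemma 2.4 and closure under retracts, $K(k,n)$ is acyclic. Conversely, an acyclic $K(k,n)$ forces $h<\infty$. This proves the last assertion. ∎

## 5. Proof of Theorem E

We encode a Turing machine in a matrix over a group ring, an idea I take from Grabowski [G]. Nilpotence requires control of the runs from *every* initial tape. For this we use the machine SMART of Cassaigne, Ollinger and Torres-Avilés [COT], with its states and symbols renamed. Lemmas 5.1 and 5.2 are versions of their analysis, and we prove both.

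### 5.1. The machine

The tape is indexed by $\mathbb Z$. The symbols are a blank $0$ and two markers $\mathsf O,\mathsf I$. A state is a pair $(\mathsf M,d)$, consisting of a *mode* $\mathsf M\in\{\mathsf O,\mathsf I\}$ and a *direction* $d=\pm1$. At each step the machine reads, writes, changes state, and then moves one cell in its **new** direction. There are twelve instructions:

| state | reads | writes | new state | type |
|---|---|---|---|---|
| $(\mathsf O,d)$ | $0$ | $\mathsf O$ | $(\mathsf O,-d)$ | call $\mathsf c$ |
| $(\mathsf I,d)$ | $0$ | $\mathsf I$ | $(\mathsf O,d)$ | call $\mathsf c$ |
| $(\mathsf O,d)$ | $s\ne0$ | $s$ | $(\mathsf I,-d)$ | bounce $\mathsf b$ |
| $(\mathsf I,d)$ | $\mathsf O$ | $0$ | $(\mathsf O,d)$ | return $\mathsf r_{\mathsf O}$ |
| $(\mathsf I,d)$ | $\mathsf I$ | $0$ | $(\mathsf I,-d)$ | return $\mathsf r_{\mathsf I}$ |

A *run* is a sequence of consecutive instructions executed from an arbitrary state and tape. Consider a call at the cell $x$ with new direction $d'$. Its *length* is the number, possibly infinite, of consecutive blank cells $x+d',x+2d',\dots$.

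**Lemma 5.1.** *Suppose the machine, in state $(\mathsf M,d)$ at the cell $x$, makes a call of finite length $m$. Starting with this call, it executes instructions whose types form the word*
$$W_m^{\mathsf M}=\mathsf c\;W_0^{\mathsf O}\cdots W_{m-1}^{\mathsf O}\;\mathsf b\;W_{m-1}^{\mathsf I}\cdots W_0^{\mathsf I}\;\mathsf r_{\mathsf M}.$$
*Afterwards the tape is restored, the state is $(\mathsf M,d)$, and the head is at $x+d$.*

We call this run a *completed call of length $m$*.

*Proof.* Use induction on $m$. The call puts a marker at $x$ and enters the state $(\mathsf O,d')$. At the cell $x+jd'$, for $j=1,\dots,m$ in turn, the machine makes a call towards $x$ of length $j-1$. By induction it then arrives at the next cell in the same state.

At $x+(m+1)d'$ it bounces into the state $(\mathsf I,-d')$. At $x+jd'$, for $j=m,\dots,1$, it again makes and completes a call towards $x$ of length $j-1$.

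It thus reaches $x$ in the state $(\mathsf I,-d')$ and reads $\mathsf M$. We have $d'=-d$ if $\mathsf M=\mathsf O$, and $d'=d$ if $\mathsf M=\mathsf I$. In both cases it erases the marker and enters the state $(\mathsf M,d)$. ∎

**Lemma 5.2.** *For each $m$ there is an $N$ such that every run of $N$ steps contains a completed call of length $m$.*

*Proof.* By König's lemma, it suffices to show that every infinite run contains one. Suppose some infinite run does not. By the proof of Lemma 5.1, a call of length greater than $m$, finite or not, is followed by completed calls of lengths $0,\dots,m$. So all calls in our run have length less than $m$.

Abridge the run by treating each outermost completed call as a single move. Such a move crosses a blank cell and changes neither state nor tape. There cannot be $m+1$ consecutive crossings: in mode $\mathsf O$ the last would have length at least $m$, and in mode $\mathsf I$ the first would. Also, any two bounces of the abridged run are separated by a return. Hence the abridged run contains infinitely many returns.

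Consider one of them, made at the cell $x$ from the state $(\mathsf I,d)$. Let $g\le\infty$ be the number of consecutive blanks $x-d,x-2d,\dots$ behind the head. If $g\ge1$, one of the next two steps is a call of length at least $g-1$:

- After $\mathsf r_{\mathsf I}$, there is a call at $x-d$ of length $g-1$.
- After $\mathsf r_{\mathsf O}$, either there is a call at $x+d$ of length $g+1$, or there is a bounce at $x+d$ followed by a call at $x$ of length $g$.

Thus $g\le m$ at every return of the abridged run.

In both cases, the next return of the abridged run takes place at $x-(g+1)d$, from the state $(\mathsf I,-d)$. Behind the head are then the previous $g$ blanks and the newly erased cell $x$. So $g$ increases strictly from each return to the next. This is a contradiction. ∎

### 5.2. Encoding the runs

Fix a prime $\ell$ and put $R=\mathbb Z[1/\ell]$. Until the last paragraph of this section, $k$ is a field of characteristic different from $\ell$. We repeatedly use that a tensor product of nonzero vectors over $k$ is nonzero. Ordinary matrix units are written $E_{ij}$.

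Let $L=(\mathbb Z/\ell)^4\rtimes\langle\rho\rangle$, where $\rho$ has order $4$ and permutes the factors cyclically. Let $\epsilon_i\in RL$ be the average of the elements of the $i$-th factor. Put
$$f_i=\epsilon_i\prod_{j\ne i}(1-\epsilon_j),\qquad e_{ij}=\rho^{i-j}f_j .$$
The $f_i$ are orthogonal idempotents, they are nonzero over $k$, and $\rho f_i\rho^{-1}=f_{i+1}$. Hence $e_{ij}e_{i'j'}=\delta_{ji'}e_{ij'}$. For any group $\Gamma$, the assignment $E_{ij}\mapsto e_{ij}$ therefore gives a nonunital ring homomorphism
$$M_4(R\Gamma)\longrightarrow R[L\times\Gamma], \tag{5.1}$$
which is injective after tensoring with $k$.

Number the symbols $1,2,3$ and the states $1,\dots,4$. In the restricted wreath product $L\wr\mathbb Z$, let $t$ generate $\mathbb Z$, and regard $t^xLt^{-x}$ as the copy of $L$ at the cell $x$. Suppose the instruction $i$ changes the state $q$ to $q'$, changes the symbol $s$ to $s'$, and moves in the direction $d'$. Put
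$$v_i=E_{qq'}\,e_{ss'}\,t^{d'}\in M_4(R[L\wr\mathbb Z]).$$
For a word $\omega=i_1\cdots i_N$ in the instructions, put $v_\omega=v_{i_1}\cdots v_{i_N}$.

**Lemma 5.3.** *The matrix $v_\omega$ is nonzero over $k$ if and only if $\omega$ is a run.*

*Proof.* Move all powers of $t$ to the right. What precedes them is the product of the $E_{qq'}$, times a pure tensor indexed by the cells. The factor at the cell $x$ is the ordered product of the $e_{ss'}$ for the steps made at $x$.

So $v_\omega\neq0$ exactly when consecutive states match and, at each cell, every symbol read after the first visit is the one last written there. These conditions say that $\omega$ is a run. The symbols read at first visits determine a suitable initial tape. ∎

### 5.3. Weights

Let $\mathcal P$ be a recursively enumerable set of primes. We use the classical group
$$\Gamma_0=\langle a_1,b_1,a_2,b_2\mid b_1^ma_1b_1^{-m}=b_2^ma_2b_2^{-m}\ \ (m\in\mathcal P)\rangle,$$
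familiar from applications of Higman's theorem [H]. In the free group on $a,b$, the elements $b^mab^{-m}$ freely generate a subgroup. So $\Gamma_0$ is an amalgamated product of two free groups, and the displayed equation holds in $\Gamma_0$ only for $m\in\mathcal P$.

For $m\geq0$, put
$$w_m=m+b_1^ma_1b_1^{-m}-b_2^ma_2b_2^{-m}\in\mathbb Z\Gamma_0 .$$
If $w_m$ vanishes over $k$, the augmentation gives $m=0$ in $k$. The two group elements then coincide, so $m\in\mathcal P$. As $\mathcal P$ consists of primes,
$$w_m=0\text{ in }k\Gamma_0\iff m=\operatorname{char}k\in\mathcal P. \tag{5.2}$$

Let $\Gamma=\Gamma_0*\langle z\rangle$, with $z$ of infinite order. Define elements of $M_4(R\Gamma)$ by
$$\alpha=z(E_{11}+E_{13}+E_{14}),\qquad \beta=\operatorname{diag}(1,1,a_1,a_2),\qquad\gamma=E_{21}+E_{31}-E_{41},$$
$$\mu_{\mathsf O}=\operatorname{diag}(1,1,b_1,b_2)+E_{12},\qquad\mu_{\mathsf I}=\operatorname{diag}(1,1,b_1^{-1},b_2^{-1}).$$
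The only nonzero row of $\alpha\mu_{\mathsf O}^m\beta\mu_{\mathsf I}^m$ is the first, namely $z\,(1,\,m,\,b_1^ma_1b_1^{-m},\,b_2^ma_2b_2^{-m})$. Therefore
$$\alpha\,\mu_{\mathsf O}^m\,\beta\,\mu_{\mathsf I}^m\,\gamma=zw_mE_{11}. \tag{5.3}$$

Form a second wreath product $(L\times\Gamma)\wr\mathbb Z$, with shift $\sigma$, where conjugation by $\sigma$ raises positions by one. Using (5.1), regard the five matrices as elements of its group ring over $R$, placed at position $0$. Give each instruction $i$ a weight $\lambda_i$ according to its type:
$$\mathsf c\mapsto\sigma\alpha,\qquad\mathsf b\mapsto\beta,\qquad\mathsf r_{\mathsf M}\mapsto\gamma\,\sigma^{-1}\mu_{\mathsf M}.$$
The weight $\lambda_\omega$ of a word is the ordered product of the weights of its letters. Positions in this wreath product record the depth of nested calls.

**Lemma 5.4.** *If $w_m=0$ over $k$, then a completed call of length $m$ has weight zero over $k$. If all $w_j$ are nonzero over $k$, then every completed call has nonzero weight over $k$.*

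*Proof.* Define recursively
$$y_m=\sigma\,(zw_mE_{11})\;y_0\cdots y_{m-1}\;y_{m-1}\cdots y_0\;\sigma^{-1}.$$
By induction, $y_m$ is a pure tensor supported at the positions $1,\dots,m+1$, and each of its factors there has the form
$$(zw_{j_1})\cdots(zw_{j_s})E_{11}. \tag{5.4}$$
In particular, $y_m$ commutes with everything at position $0$.

We claim that $W_m^{\mathsf M}$ has weight $y_m\mu_{\mathsf M}$. By induction on $m$, its weight is
$$\sigma\alpha\,(y_0\mu_{\mathsf O})\cdots(y_{m-1}\mu_{\mathsf O})\,\beta\,(y_{m-1}\mu_{\mathsf I})\cdots(y_0\mu_{\mathsf I})\,\gamma\,\sigma^{-1}\mu_{\mathsf M}.$$
Collecting the factors at position $0$ between $\sigma$ and $\sigma^{-1}$, and applying (5.3), proves the claim. The first assertion follows.

By the normal form in a free product, the map $\Gamma_0^s\to\Gamma$ given by $(g_1,\dots,g_s)\mapsto zg_1\cdots zg_s$ is injective. So (5.4) is nonzero if all the $w_j$ are. In that case $y_m\mu_{\mathsf M}$ is a tensor product of nonzero elements. ∎

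### 5.4. Conclusion

Let $F_{12}$ be the free group on letters $x_i$ indexed by the instructions. Put
$$G_\ell=(L\wr\mathbb Z)\times\big((L\times\Gamma)\wr\mathbb Z\big)\times F_{12},\qquad \nu'_\ell=\sum_iv_i\otimes\lambda_i\otimes x_i\in M_4(RG_\ell).$$
Then
$$(\nu'_\ell)^N=\sum_{|\omega|=N}v_\omega\otimes\lambda_\omega\otimes x_\omega,$$
and the group elements $x_\omega$ are distinct. By Lemma 5.3, this power vanishes over $k$ if and only if every run of $N$ steps has weight zero.

If $\operatorname{char}k=p\in\mathcal P$, then $w_p=0$ by (5.2). Lemmas 5.2 and 5.4 show that $\nu'_\ell$ is nilpotent over $k$.

Otherwise all $w_m$ are nonzero. Completed calls then give arbitrarily long runs of nonzero weight, so $\nu'_\ell$ is not nilpotent over $k$.

Multiply $\nu'_\ell$ by a power of $\ell$ to obtain a matrix $\nu_\ell$ with entries in $\ell\,\mathbb ZG_\ell$. Over an arbitrary field $k$, it is nilpotent exactly when $\operatorname{char}k\in\mathcal P\cup\{\ell\}$. Take $G=G_2\times G_3$ and the block sum $\nu=\nu_2\oplus\nu_3$. This is nilpotent over $k$ exactly when $\operatorname{char}k\in\mathcal P$. The class of finitely generated, recursively presented groups contains $\Gamma_0$. It is closed under finite free and direct products and under $-\wr\mathbb Z$. So it contains $G$. ∎

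## 6. Proof of Theorem D

**Proposition 6.1.** *Let $\mathcal P$ be a recursively enumerable set of primes, and let $n\geq3$. There is an inclusion $f:X\to Y$ of connected finite complexes, with relative cells only in dimensions $n$ and $n+1$, such that $\chi(f)=\mathcal P$.*

*Proof.* Take $G$ and $\nu\in M_r(\mathbb ZG)$ from Theorem E. Let $G'=G\times\langle\tau\rangle$, with $\tau$ of infinite order, and put $\theta=1-\tau\nu$.

In the Laurent series ring $M_r(kG)((\tau))$, the inverse of $\theta$ is $\sum_{j\ge0}\tau^j\nu^j$. So $\theta$ is invertible over $kG'$ exactly when $\nu$ is nilpotent over $k$, that is, when $\operatorname{char}k\in\mathcal P$.

Higman's theorem [H] says that every finitely generated, recursively presented group embeds in a finitely presented one. Embed $G'$ in a finitely presented group $\pi$. The coefficient projection $k\pi\to kG'$ is a map of $kG'$-bimodules. Hence $\theta$ is invertible over $k\pi$ if and only if it is invertible over $kG'$.

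Let $X$ be a connected finite complex with fundamental group $\pi$. The $r$ spheres generate a free $\mathbb Z\pi$-submodule of $\pi_n(X\vee\bigvee_rS^n)$. Form $Y$ by attaching $r$ cells of dimension $n+1$ along the rows of $\theta$. Then $\pi_1f$ is bijective, and the relative cellular chain complex of $(\tilde Y,\tilde X)$ is
$$(\mathbb Z\pi)^r\xrightarrow{\ \theta\ }(\mathbb Z\pi)^r .$$
Corollary 3.2 gives $\chi(f)=\mathcal P$. ∎

This realizes every recursively enumerable set of primes. A cofinite set containing $0$ is realized by $S^2\cup_Ne^3\to *$, where $N$ is the product of the missing primes.

Conversely, let $u$ be a map of finite posets. If $|u|$ is not bijective on $\pi_0$ and on fundamental groups, then $\chi(u)=\emptyset$.

Otherwise, each component gives a bounded complex $C$ of finitely generated free $\mathbb Z\pi$-modules, where $\pi$ is its finitely presented fundamental group. This complex is the mapping cone of the chain map on universal covers. By Corollary 3.2, $\operatorname{char}k\in\chi(u)$ if and only if each of the finitely many complexes $C\otimes k$ is exact. As they are bounded and free, this is equivalent to the existence of $k\pi$-linear chain contractions.

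A contraction over $\mathbb Q\pi$ involves only finitely many denominators. So $\chi(u)$ is cofinite if it contains $0$.

A contraction over $\mathbb F_p\pi$ is a finite list of matrices satisfying finitely many equations. Equality in $\mathbb F_p\pi$ is semidecidable, uniformly in $p$, by enumerating the consequences of the relations of $\pi$. Searching through all primes and all candidate contractions therefore enumerates the primes in $\chi(u)$. ∎

## 7. Proof of Theorem C

We use two theorems of stable homotopy theory. Fix a prime $p$, and let $K(n)$ denote Morava K-theory, with $K(0)=H\mathbb Q$ and $K(\infty)=H\mathbb F_p$.

- **Nilpotence** [HS, Theorem 3]. Let $\psi$ be a map from a finite spectrum to a $p$-local spectrum. If $K(n)_*\psi=0$ for all $0\le n\le\infty$, then some smash power of $\psi$ is null.
- **Finite spectra of large type** [Mit]. For each $n_0\geq 1$, there is a nonzero finite $p$-torsion spectrum $Z$ with $K(n)_*Z=0$ for all $n<n_0$.

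**Proposition 7.1.** *Suppose some finite-dimensional acyclic complex has nonzero reduced mod $p$ homology. Then some noncontractible simply connected finite complex is acyclic.*

*Proof.* Let $\mathcal F$ be the full subcategory of the stable homotopy category whose objects are equivalent to shifts of $\Sigma^\infty U$, with $U$ a finite-dimensional pointed complex. Let $\mathcal I\subset\mathcal F$ consist of those for which $U$ can be chosen acyclic.

By the Freudenthal theorem, any finite collection of maps and equations between maps in $\mathcal F$ is realized in the homotopy category of spaces after enough suspensions. Every map between acyclic spaces is a $\mathbb D$-equivalence. So Lemma 2.3 shows that $\mathcal I$ is closed under shifts, cones, retracts in $\mathcal F$, and smash products with objects of $\mathcal F$. It also follows that if $U$ is finite-dimensional and $\Sigma^\infty U\in\mathcal I$, then all sufficiently high suspensions of $U$ are acyclic. It therefore suffices to find a nonzero finite spectrum in $\mathcal I$.

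By hypothesis, there is $C\in\mathcal I$ with $H_0(C;\mathbb F_p)\ne0$. Write $S$ for the sphere spectrum and $H=H\mathbb F_p$. Give $H$ a CW structure with finite skeleta and no cells of negative dimension. Choose a homology class $S\to H\wedge C$ and a cohomology class $C\to H$ whose pairing is $1$.

The homology class factors through $M=H^{(r)}\wedge C$ for some skeleton $H^{(r)}$, and $M\in\mathcal I$. As $M$ is finite-dimensional, the composite $M\to H\wedge H\to H$ factors through a skeleton $E=H^{(s)}$. We obtain a map of finite spectra
$$\eta:S\longrightarrow M\longrightarrow E$$
that is nonzero in mod $p$ homology.

When $2p^n-2>s$, the Atiyah–Hirzebruch spectral sequence for $K(n)_*E$ collapses, and so $K(n)_*\eta\neq0$. Let $\phi:J\to S$ be the fibre of $\eta$. Then $J$ is finite. Since $K(n)_*$ is a graded field, there is $n_0\geq1$ with $K(n)_*\phi=0$ for $n_0\le n\le\infty$.

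We finish as in the proof of the thick subcategory theorem in [HS]. Choose $Z$ for this $n_0$. Let $\iota:S\to Z\wedge DZ$ be the unit of its endomorphism ring spectrum, where $DZ$ is the Spanier–Whitehead dual. Then $K(n)_*(\iota\phi)=0$ for all $0\le n\le\infty$, so $(\iota\phi)^{\wedge N}=0$ for some $N$. Composing with the multiplication gives $\iota\circ\phi^{\wedge N}=0$. By duality, $\phi^{\wedge N}\wedge Z=0$.

Let $\phi':J'\to S$ be the fibre of $S\to M$. It factors through $\phi$, so $\phi'^{\wedge N}\wedge Z=0$ as well. Hence $Z$ is a retract of $\operatorname{cone}(\phi'^{\wedge N})\wedge Z$. The cone is an iterated extension of the spectra $J'^{\wedge i}\wedge M$ for $0\le i<N$, and these lie in $\mathcal I$. Thus $Z\in\mathcal I$. ∎

*Proof of Theorem C.* The implication (b)⇒(a) is clear.

**(c)⇒(b).** If $h(\mathbb D)=0$, then $S^0$ is acyclic as a retract of $K(\Lambda,0)$. Then $S^2=S^0\wedge S^2$ is acyclic too, contrary to (c). So $h(\mathbb D)\geq1$.

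Let $f:X\to Y$ be an LC-equivalence of finite-dimensional complexes. By Lemma 4.1, it is bijective on $\pi_0$ and on fundamental groups, and we may assume that $X$ and $Y$ are connected. The map $\tilde f$ of universal covers has the same homotopy fibre as $f$, which is acyclic by Theorem A. By Lemma 2.3, the mapping cone $U$ of $\tilde f$ is acyclic. It is also finite-dimensional.

If $\widetilde H_n(U;\mathbb Q)\ne0$, then Lemma 2.4 makes $K(\mathbb Q,n)$ acyclic. If $\widetilde H_*(U;\mathbb F_p)\neq0$, then Proposition 7.1 applies. Both conclusions contradict (c). Hence $\widetilde H_*(U;\mathbb Z)=0$, and $f$ is a weak equivalence by Whitehead's theorem.

**(a)⇒(c).** Suppose first that $U$ is a noncontractible simply connected finite acyclic complex. By Lemma 2.4 and Theorem A, $\Sigma U\to *$ is an LC-equivalence of finite complexes. It is not a weak equivalence, because $\widetilde H_*(U;\mathbb Z)\neq0$. So (a) fails.

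Suppose next that $K(\mathbb Q,j)$ is acyclic for some $j\ge1$. Let $V$ be a rational vector space and $i\geq j$. The space $\Sigma^{i-j}K(\mathbb Q,j)$ is acyclic, and its $i$-th homology group with coefficients in $V$ is $V$. By Lemma 2.4, $K(V,i)$ is acyclic.

Take $f:X\to Y$ from Proposition 6.1, with $n=j+2$ and $\mathcal P$ the set of all primes. It is not a weak equivalence, since $0\notin\chi(f)$. Its homotopy fibre $\Phi$ is $j$-connected. By Theorem A(1) applied to $\mathrm{Ch}(\mathbb F_p)$, we have $\widetilde H_*(\Phi;\mathbb F_p)=0$ for every $p$. So the reduced integral homology groups of $\Phi$, and hence its homotopy groups, are rational vector spaces.

A connected rational H-space is a product of Eilenberg–Mac Lane spaces. Therefore
$$\Omega\Phi\simeq\prod_{i\geq j}K(V_i,i)$$
for some rational vector spaces $V_i$. This product is weakly equivalent to the homotopy colimit of its finite partial products, so it is acyclic by Lemma 2.3.

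Every homotopy fibre of $\Omega f$ is equivalent to $\Omega\Phi$. Hence $\Omega f$ is a $\mathbb D$-equivalence, by Lemma 2.3(2). By Theorem A, $f$ is an LC-equivalence for $\mathbb D$, so (a) fails again. ∎

**Example 7.2.** Neither half of condition (c) can be dropped. For $\mathrm{Ch}(\mathbb Q)$, no $K(\mathbb Q,n)$ is acyclic, but mod $p$ Moore spaces are. For $\prod_p\mathrm{Ch}(\mathbb F_p)$, no noncontractible simply connected finite complex is acyclic, but $K(\mathbb Q,1)$ is.

**Example 7.3.** The conditions in Theorems B and C differ. Let $\mathcal V$ be the left Bousfield localization of simplicial sets at $K(\mathbb F_p,1)\to *$. Then $K(\mathbb F_p,1)$ is acyclic, so the converse to Cisinski's theorem fails for $\mathcal V$.

On the other hand, the spaces $K(\mathbb Q,n)$ are local. So are finite complexes, by Miller's theorem [Mil] that pointed mapping spaces from $K(\mathbb F_p,1)$ to them are contractible. A local acyclic space is contractible, so condition (c) holds. Thus the converse does hold for $\mathcal V$ on all finite-dimensional homotopy types.
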